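# On resonances in Whitham theory for the perturbed Korteweg–de Vries equation

Claude

*Autonomous unpublished manuscript*

## Abstract

Multiphase Whitham equations for the perturbed Korteweg–de Vries equation contain averages over a torus which a resonant wave does not fill. We find all local polynomial perturbations for which resonances leave these averages unchanged. Up to terms with zero average, they are the linear combinations of Gelfand–Dickey polynomials. For them we evaluate the source terms in every genus and, when the leading term is dissipative, prove the equations for all periodic finite-gap initial data. For the KdV–Burgers equation we prove that the Whitham equations give a wrong answer for certain three-phase waves.

## 1. Introduction

Weak friction or pumping changes a nonlinear wave train on the same time scale as its modulation does, and so adds source terms to the Whitham equations [1,2]. For multiphase solutions of the Korteweg–de Vries (KdV) equation such terms were derived by Forest and McLaughlin [3]. Kamchatnov [4] obtained a compact formula for them which applies to equations with a second order spectral problem. The one-phase equations have been used for viscous undular bores [5] and for waves over a slope [6], and were extended in [7] to perturbations which change the characteristic velocities.

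These derivations are formal. To close the equations, one replaces an average along the wave by an average over all its phases. This is legitimate for one or two phases, but with three or more the wave may be resonant and cover only a part of its torus. The rigorous averaging theorems for KdV avoid the difficulty by adding noise [8] or by discarding exceptional initial data [9]. In finite dimensions such data can be captured into resonance, and averaging then fails [10].

Here we determine for which perturbations of KdV the formula of [3,4] is independent of the phases. We obtain four results.

1. For Gelfand–Dickey perturbations, the source is an explicit function of the averaged densities and fluxes. This holds for every weak limit of uniformly bounded smooth solutions, finite-gap or not (Theorem 1).
2. No other local polynomial perturbation gives a new phase-independent source (Theorem 2).
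3. For dissipative Gelfand–Dickey perturbations, every periodic finite-gap wave follows the Whitham equations, whatever its phases and resonances (Theorem 3).
4. For viscosity, the main example of [3–5], this statement is false in genus three (Theorem 4).

Several ideas are borrowed. The factorization of determinants of conserved currents is the classical form of Zamolodchikov's observation [11], and for weak limits it is the div–curl lemma [12]. Determinant formulae for KdV averages appear in [13]. Kinetic equations with a drift in the spectral parameter are known in generalized hydrodynamics [14]. Testing symbols on resonant manifolds goes back to [15], and soliton collisions were used to detect obstructions in [16].

## 2. Perturbed Whitham equations

We consider
$$u_t+6uu_x+u_{xxx}=\varepsilon R, \tag{1}$$
where $R$ is a polynomial in $u$ and its $x$-derivatives. Its coefficients may be smooth functions of $X=\varepsilon x$ and $T=\varepsilon t$, bounded with their derivatives.

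Let $G(x,y;\lambda)$ be the kernel of $(-\partial_x^2-u-\lambda)^{-1}$. Its diagonal $g=G(x,x;\lambda)$ is a normalized squared basis function, and
$$g_x^2-2gg_{xx}-4(u+\lambda)g^2=1,\qquad g_{xxx}+4(u+\lambda)g_x+2u_xg=0. \tag{2}$$
For $\varepsilon=0$ we have $g_t=\mathcal Bg_x-\mathcal B_xg$ with $\mathcal B=4\lambda-2u$. By (2) this is the conservation law
$$g_t+j_x=0,\qquad j=-2g_{xx}-6(u+2\lambda)g. \tag{3}$$
We expand $\tilde g=2\sqrt{-\lambda}\,g=\sum g_n\lambda^{-n}$ and $\tilde j=2\sqrt{-\lambda}\,j=\sum j_n\lambda^{-n}$ at infinity. The first coefficients are
$$g_{-1}=0,\quad g_0=1,\quad g_1=-\tfrac u2,\quad g_2=\tfrac18(3u^2+u_{xx});\qquad j_{-1}=-12,\quad j_0=0,\quad j_1=-4g_2 .$$
The $g_n$ are the Gelfand–Dickey polynomials, that is, the variational derivatives of the KdV integrals. They generate the flows $u_{\tau_l}=-2\partial_xg_{l+1}$, with $\partial_{\tau_0}=\partial_x$ and $4\partial_{\tau_1}=\partial_t$.

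We use the following facts of finite-gap theory [17]. The potentials with band edges $\lambda_0<\dots<\lambda_{2N}$ form a torus with angles $\theta$. On it
$$\tilde g=\sqrt{\lambda/P(\lambda)}\prod_{i=1}^N(\lambda-\mu_i),\qquad P=\prod_{i=0}^{2N}(\lambda-\lambda_i),\qquad u=2\partial_x^2\log\Theta(\theta)+\text{const}. \tag{4}$$
Here $\mu_i$ lies in the $i$-th gap and $\Theta>0$ is the theta function. The flows are linear, $\partial_{\tau_l}=U_l\cdot\partial_\theta$, and $U_0,\dots,U_{N-1}$ form a basis of $\mathbb R^N$.

With $\langle\cdot\rangle$ the torus average, the perturbed Whitham equations read
$$\frac{\partial\lambda_i}{\partial T}+v_i\frac{\partial\lambda_i}{\partial X}=-\frac{\langle Rg\rangle}{\langle g\rangle}\bigg|_{\lambda\to\lambda_i},\qquad v_i=\frac{\langle j\rangle}{\langle g\rangle}\bigg|_{\lambda\to\lambda_i}. \tag{5}$$
They are converted to the form used in [4], with averages of $1/g$, by the identities
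$$g=-\partial_\lambda\frac1{2g}+Z_x,\qquad j=\partial_\lambda\frac{\mathcal B}{2g}-Z_t,\qquad Z=-\frac g2\,\partial_\lambda\frac{g_x}g . \tag{6}$$
The first follows by differentiating $u+\lambda=-(\sqrt g)_{xx}/\sqrt g-1/(4g^2)$ in $\lambda$. The second follows from $Z_t=\mathcal BZ_x-2g(g_x/g)_x$ and (2).

Let a function $F$ on the torus have Fourier coefficients $F_m$. Its mean over $x$ and $t$ along the solution with initial phase $\theta$ is
$$\langle F\rangle+\sum_{m\ \text{resonant}}F_me^{im\cdot\theta}. \tag{7}$$
Here $m\ne0$ is *resonant* if $m\cdot U_0=m\cdot U_1=0$, which requires $N\ge3$. We call a differential polynomial $F$ *phase-free* if its resonant coefficients vanish on every finite-gap torus. We call a perturbation $R$ *resonance-free* if all $Rg_n$ are phase-free. By (4), this says exactly that the space-time mean of $Rg$ never depends on the phases.

To find such quantities, put $h=\tilde g(\mu)$ and
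$$W=\tilde g_{xx}h+\tilde gh_{xx}-\tilde g_xh_x+(4u+2\lambda+2\mu)\tilde gh,\qquad \frac{W}{2(\mu-\lambda)^2}=\sum_{l\ge0}\frac{\Omega_l(\lambda)}{\mu^{l+1}}. \tag{8}$$
By (2), $W_x=2(\lambda-\mu)(\tilde gh_x-\tilde g_xh)$. The flows act on $\tilde g$ by $\sum_l\mu^{-l-1}\tilde g_{\tau_l}=(h\tilde g_x-h_x\tilde g)/(\mu-\lambda)$. Hence $\partial_x\Omega_l=\partial_{\tau_l}\tilde g$. Directly from (8), $\Omega_0=\tilde g$ and $\Omega_1=-\tilde j/4$.

Write $\Omega_{l,n}$ for the coefficient of $\lambda^{-n}$ in $\Omega_l$. Starting from (4), we integrate first $\partial_xg_{a+1}=\partial_{\tau_a}g_1$ and then $\partial_x\Omega_{l,a+1}=\partial_{\tau_l}g_{a+1}$. This gives
$$\Omega_{l,a+1}=\text{const}-\partial_{\tau_l}\partial_{\tau_a}\log\Theta . \tag{9}$$
The integration constants are constant on the whole torus when the components of $U_0$ are rationally independent. Such spectra are dense, so (9) holds always by continuity.

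In particular, $g_a=\langle g_a\rangle+\partial_x\varphi_a$ and $j_a=\langle j_a\rangle-\partial_t\varphi_a$, with $\varphi_a$ smooth on the torus. A Jacobian is a divergence. Therefore the $g_a$, the $j_a$ and the determinants
$$M_{ab}=g_aj_b-g_bj_a\qquad(a,b\ge-1)$$
are phase-free, and
$$\langle M_{ab}\rangle=\langle g_a\rangle\langle j_b\rangle-\langle g_b\rangle\langle j_a\rangle . \tag{10}$$

Next, the definition of $j$ gives
$$12(\lambda-\mu)gh=g\,\tilde j(\mu)-jh+2(gh_x-g_xh)_x .$$
The coefficient of $\mu^{-a}$ says that $12g_{a+1}g=12\lambda g_ag+g_aj-j_ag$ up to an $x$-derivative. By iteration,
$$12\,g_kg=\sum_{a=-1}^{k-1}\lambda^{k-1-a}(g_aj-j_ag)+\partial_x(\cdots). \tag{11}$$
Thus every *Gelfand–Dickey perturbation*
$$R=\sum_{k=0}^Kc_kg_k \tag{12}$$
is resonance-free.

We now turn to true solutions $u^\varepsilon$ of (1) for $x\in\mathbb R$ and $0\le T\le T_1$. A bar denotes the weak-* limit in the variables $X,T$ along a subsequence $\varepsilon\to0$.

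We say that the family is *locally $N$-gap* with edges $\lambda_i(X,T)$ if the following holds. On every window of fixed size in $x,t$ around $(X/\varepsilon,T/\varepsilon)$, the distance from $u^\varepsilon$ to the set of KdV solutions with these edges tends to zero in every $C^r$ norm. The edges are assumed distinct and locally Lipschitz. Nothing is assumed about the phases.

**Theorem 1.** *Let $u^\varepsilon$ and each of its $x$-derivatives be bounded uniformly in $\varepsilon$.*

*(i) For nonreal $\lambda$, $\ \partial_T\bar g+\partial_X\bar j=\partial_\lambda\overline{Rg}$ in the sense of distributions.*

*(ii) For the perturbations (12),*
$$\partial_T\bar g+\partial_X\bar j=\partial_\lambda(A\bar g+B\bar j), \tag{13}$$
$$A=-\frac1{12}\sum_kc_k\sum_{a=-1}^{k-1}\lambda^{k-1-a}\,\bar j_a,\qquad B=\frac1{12}\sum_kc_k\sum_{a=-1}^{k-1}\lambda^{k-1-a}\,\bar g_a .$$

*(iii) Let the family be locally $N$-gap. Suppose that $R$ is resonance-free, or that the torus is nonresonant for almost all $(X,T)$. Then (5) holds almost everywhere. For (12) it takes the form*
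$$\frac{\partial\lambda_i}{\partial T}+v_i\frac{\partial\lambda_i}{\partial X}=-A(\lambda_i)-B(\lambda_i)\,v_i . \tag{14}$$

*Proof.* The resolvent identity turns (3) into
$$\partial_Tg+\partial_Xj=\int G(x,y)^2R(y)\,dy .$$
The kernel $G$ decays exponentially in $|x-y|$, uniformly in $\varepsilon$. After multiplication by a test function $\phi(\varepsilon x,T)$ we may therefore replace $\phi(\varepsilon x,T)$ by $\phi(\varepsilon y,T)$, with error $O(\varepsilon)$. Since $\int G(x,y)^2dx=\partial_\lambda g(y)$, we obtain (i). The limit commutes with $\partial_\lambda$ by Cauchy's formula.

The pairs $(g,j)$ and $(g_a,j_a)$ are bounded and have bounded divergence in $(T,X)$. By the div–curl lemma [12], the weak limit of $g_aj-j_ag$ is $\bar g_a\bar j-\bar j_a\bar g$. The last term in (11) is $\varepsilon\partial_X$ of a bounded function, so it tends weakly to zero. This proves (ii).

For (iii), let $F$ be $g$, $j$ or $Rg$. Averaging $F$ over windows of fixed size does not change its weak limit. By the decay of $G$, the window average of $F(u^\varepsilon)$ approaches the window average on an $N$-gap solution. As the window grows, the latter tends to (7) uniformly in the phase. The resonant sum vanishes by hypothesis, so dominated convergence gives $\bar F=\langle F\rangle$.

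Each of these three averages is a polynomial in $\lambda$ divided by $\sqrt{-P}$. The numerator of $\langle g\rangle$ is nonzero at $\lambda_i$, because $\prod_l(\lambda_i-\mu_l)$ does not change sign on the torus. Comparison of the terms $(\lambda-\lambda_i)^{-3/2}$ in (i) and in (13) gives (5) and (14). ∎

The coefficients of $A$ and $B$ are read off from the expansions of $\bar g$ and $\bar j$. So the right-hand side of (13) involves no averages beyond those on the left. The list (12) cannot be enlarged, as the next statement shows. Its proof is given in Appendix A.

**Theorem 2.** *A differential polynomial $R$ with constant coefficients is resonance-free if and only if $R=\sum c_kg_k+R_0$, where $R_0g$ has zero space-time mean on every finite-gap solution.*

Hence (14) contains all the systems (5) whose source is independent of the phases in every genus.

## 3. Examples

### 3.1. Damping and other Gelfand–Dickey perturbations

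For linear damping, $R=-\nu u=2\nu g_1$, equation (14) becomes, in every genus,
$$\frac{\partial\lambda_i}{\partial T}+v_i\frac{\partial\lambda_i}{\partial X}=-\nu\Big(2\lambda_i+\frac{v_i}6\Big).$$
For an isolated soliton $v=-4\lambda$, and we recover the familiar law $d\lambda/dT=-4\nu\lambda/3$. For the diffusive perturbation $R=u_{xx}+3u^2=8g_2$ we find
$$A=8\lambda^2+\langle u^2\rangle,\qquad B=\tfrac13\big(2\lambda-\langle u\rangle\big).$$

For periodic waves, neither the bounds nor the finite-gap form need be assumed.

**Theorem 3.** *Let $R$ be of the form (12) with constant coefficients, and let $c_K>0$ if $K\ge2$. Let $u^\varepsilon(\cdot,0)$ be arbitrary points of a fixed torus of finite-gap potentials of period 1. Suppose that the $X$-independent solution $\lambda^W(T)$ of (14), starting at the edges of this torus, exists with distinct edges on $[0,T_1]$. Then for small $\varepsilon$ the solution $u^\varepsilon$ exists up to $t=T_1/\varepsilon$. The distance from $u^\varepsilon(\cdot,T/\varepsilon)$ to the torus with edges $\lambda^W(T)$ tends to zero in every $H^s$, uniformly on $[0,T_1]$.*

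*Proof.* Choose $\rho$ larger than the maximum of $\langle u^2\rangle^{1/2}$ on the predicted tori, and stop the solution if its $L^2$ norm reaches $\rho$. Until then all Sobolev norms are bounded (Appendix B), so Theorem 1 applies. The weak limits do not depend on $X$.

The KdV flow is isospectral, so the periodic and antiperiodic eigenvalues are uniformly Lipschitz in $T$. We pass to a subsequence along which they and the stopping times converge.

We first show that closed gaps stay closed. Let a limiting gap $[\lambda^-,\lambda^+]$, with centre $c$ and length $\gamma(T)$, be closed at $T=T'$. Take a small circle $\Gamma$ which encloses this gap and no other edge for $T$ near $T'$. Continued from the upper half-plane through the adjacent bands, $g$ has the form
$$g=\frac{(\lambda-\mu)\,e(\lambda)}{\sqrt{(\lambda-\lambda^-)(\lambda-\lambda^+)}},\qquad \mu\in[\lambda^-,\lambda^+],$$
with $e$ analytic, bounded and nonvanishing inside $\Gamma$. Equation (13) holds on $\Gamma$ by analytic continuation.

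By (6), $\bar g$ and $\bar j$ are $\lambda$-derivatives of functions which are single-valued on $\Gamma$. Hence $\oint\bar g\,d\lambda=\oint\bar j\,d\lambda=0$. For any bounded analytic $f$, shrinking the contour to radius $\gamma$ gives $\oint(\lambda-c)fg\,d\lambda=O(\gamma^2)$. Since $\bar j=-6\,\overline{(u+2\lambda)g}$, the same estimate holds for $\bar j$. Therefore
$$\frac d{dT}\oint\lambda\bar g\,d\lambda=-\oint(A\bar g+B\bar j)\,d\lambda=O(\gamma^2).$$
Up to a constant factor, the integral on the left is the action of the gap, and the action is comparable to $\gamma^2$ [18]. Gronwall's inequality gives $\gamma=0$ near $T'$. The set where $\gamma=0$ is thus open and closed, so an initially closed gap never opens.

By compactness, $u^\varepsilon(\cdot,T/\varepsilon)$ approaches the torus of the limiting spectrum. On bounded intervals of $t$, equation (1) differs from KdV by $O(\varepsilon)$. So the family is locally $N$-gap as long as the original gaps remain open.

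By Theorem 1(iii), the edges solve (14), which is now an ordinary differential system with smooth right-hand side. They therefore coincide with $\lambda^W$. In particular the original gaps remain open and the $L^2$ norm stays below $\rho$. The limit does not depend on the subsequence. ∎

### 3.2. Korteweg–de Vries–Burgers equation

Let now $R=u_{xx}$. We take the coefficient of $\mu^{-1}$ in $W$ and use $3u^2=8g_2-u_{xx}$. Up to $x$-derivatives,
$$\Omega_2-2\lambda\Omega_1+\lambda^2\Omega_0=-\tfrac5{12}u_{xx}\tilde g-\tfrac53g_2\tilde g+\lambda g_1\tilde g .$$
All terms except $\Omega_2$ and $u_{xx}\tilde g$ are phase-free. Let $\Lambda_m$ be the Fourier coefficients of $\log\Theta$. Then (9) gives, for resonant $m$,
$$(u_{xx}g_{a+1})_m=-\tfrac{12}5\,(m\cdot U_2)(m\cdot U_a)\,\Lambda_m . \tag{15}$$
These are the terms which (5) omits. They can change the evolution by a finite amount.

**Theorem 4.** *There are a torus of three-gap potentials of period 1 and constants $c,C,T_1>0$ with the following property. For every small $\varepsilon$, some solution of $u_t+6uu_x+u_{xxx}=\varepsilon u_{xx}$ starts on this torus and satisfies*
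$$\max_{0\le i\le6}\big|\lambda_i^\varepsilon(T)-\lambda_i^W(T)\big|\ge cT-C\sqrt\varepsilon,\qquad 0\le T\le T_1 .$$
*Here $\lambda_i^\varepsilon(T)$ are the seven lowest band edges of $u(\cdot,T/\varepsilon)$, and $\lambda^W$ is the $X$-independent solution of (5) with the same initial values.*

*Proof.* We work with potentials of zero mean and use the Birkhoff coordinates $z_n=\sqrt{2I_n}\,e^{i\theta_n}$ of [18]. They are analytic coordinates on every $H^s$, $s\ge0$. Their differential at zero is a weighted Fourier transform. The Hamiltonian $H_a$ of the flow $\tau_a$ depends only on the actions $I_n$, and $U_a=\partial H_a/\partial I$. The KdV frequencies are analytic on $H^1$, with
$$\omega_n=(2\pi n)^3-6I_n+O(|I|^2).$$
On a finite-gap torus the angles agree with those in (4) up to a shift.

*Choice of the resonance.* Let exactly the first three gaps be open, so that $U_0=2\pi(1,2,3)$. Put
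$$m=(5,-4,1),\qquad \psi=m\cdot\theta,\qquad \delta=m\cdot\omega .$$
Since $5-8+3=5-32+27=0$, we have $m\cdot U_0=0$ and
$$\delta=-6(5I_1-4I_2+I_3)+O(|I|^2).$$
Where $\delta=0$, the resonant vectors are the nonzero multiples of $m$, and $m\cdot U_2\ne0$.

Along the perturbed flow, $dI_n/dT=S_n(u)$ and $d\delta/dT=\Phi(u)$, where $\Phi$ is the derivative of $\delta$ in the direction $u_{xx}$. From $\langle S_n\rangle=-2(2\pi n)^2I_n+O(|I|^2)$ we get
$$\langle\Phi\rangle=48\pi^2(5I_1-16I_2+9I_3)+O(|I|^2).$$
Both $\delta$ and $\langle\Phi\rangle$ are analytic in $I$. Their linear parts are independent and vanish on the ray through $(1,2,3)$. Hence $\delta=\langle\Phi\rangle=0$ on a curve tangent to this ray, and $\langle\Phi\rangle$ has a nonzero derivative across this curve within the surface $\delta=0$.

*The resonant harmonic.* The gradient of $H_a$ is $-2g_{a+1}$, so $U_a\cdot S=-2\int g_{a+1}u_{xx}\,dx$ for $a=0,1,2$. These three vectors $U_a$ form a basis. By (15), the $m$-th Fourier coefficient of the vector $S$ is $\frac{24}5(m\cdot U_2)\Lambda_m\,m$. Thus
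$$\Phi_m=\tfrac{24}5(m\cdot U_2)\,\Lambda_m\;m\cdot\nabla_I\delta,\qquad m\cdot\nabla_I\delta=-6|m|^2+O(|I|). \tag{16}$$

It remains to show that $\Lambda_m\ne0$. The theta series is
$$\Theta=\sum_{n\in\mathbb Z^3}e^{in\cdot\theta}\prod_iq_i^{n_i^2}\prod_{i<l}b_{il}^{n_in_l}.$$
As the gaps shrink, $q_i\to0$ and $b_{il}\to\big((i-l)/(i+l)\big)^2$ [17]. The lowest order of $\Lambda_m$ is $q_1^5q_2^4q_3$, and only terms with $n_i\in\{0,\operatorname{sign}m_i\}$ contribute to it. Its limiting coefficient is that of $w_1^5w_2^4w_3$ in
$$\log\Big[1+w_1+w_2+9w_1w_2+w_3\big(1+\tfrac14w_1+25w_2+\tfrac{225}4w_1w_2\big)\Big].$$
The coefficient of $w_1^iw_2^l$ in $(1+w_1+w_2+9w_1w_2)^{-1}$ is $(-1)^{i+l}d_{il}$, where $d_{il}=\sum_r\binom ir\binom lr(-8)^r$. We have
$$d_{54}=3681,\qquad d_{44}=-1919,\qquad d_{53}=-3319,\qquad d_{43}=-991 .$$
The required coefficient is therefore
$$-d_{54}+\tfrac14d_{44}+25d_{53}-\tfrac{225}4d_{43}=-31392\ne0 .$$

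Let $\Phi^{\rm res}(\psi)$ be the mean (7) of $\Phi$. At a point of the above curve close to the origin, it has zero average and a nonzero first harmonic, so it changes sign. Moving slightly along $\delta=0$, we obtain a torus $\mathcal T$ and numbers $\psi_-<\psi_+$, $\eta>0$ such that
$$\delta=0,\qquad\langle\Phi\rangle\ne0,\qquad\Phi^{\rm res}(\psi_+)\ge3\eta,\qquad\Phi^{\rm res}(\psi_-)\le-3\eta . \tag{17}$$

*Trapping.* The $L^2$ norm decreases. By Appendix B, the solutions starting on $\mathcal T$ are bounded in every $H^s$ for $T\le1$, uniformly in $\varepsilon$. Put $z_\perp=(z_4,z_5,\dots)$. The KdV flow preserves each $|z_n|$, so in the norm corresponding to $H^1$
$$\|z_\perp\|\le CT,\qquad |I_n(T)-I_n(0)|\le CT\quad(n\le3). \tag{18}$$
By compactness, for $T\le T_0$ the solutions stay in a neighbourhood of $\mathcal T$ in $H^3$ which shrinks as $T_0\to0$. There, with $\psi$ lifted to the real line,
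$$|\psi_t-\delta|\le C\varepsilon,\qquad|\delta_t|\le C\varepsilon . \tag{19}$$

The function $\Phi$ is translation invariant. Hence its time average along the KdV flow on $\mathcal T$ tends uniformly to $\Phi^{\rm res}(\psi)$. Fix an averaging time $\tau$ for which the error is below $\eta/2$. Solutions depend continuously on the data and on $\varepsilon$ over the time $\tau$. For small $T_0$ and $\varepsilon$ we therefore have
$$\big|\delta(t+\tau)-\delta(t)-\varepsilon\tau\,\Phi^{\rm res}(\psi(t))\big|\le\varepsilon\tau\eta . \tag{20}$$

Suppose that at time $t_*$ a solution starts at $\psi_+$ or arrives there from below. Then $\delta(t_*)\ge-C\varepsilon$. If $\delta(t_*)>C\varepsilon$, the solution crosses $\psi_+$ at once.

Otherwise $\psi-\psi_+=O(\varepsilon)$ during any fixed number $n$ of steps of length $\tau$. Then (17) and (20) give $\delta(t_*+i\tau)\ge-C\varepsilon+i\varepsilon\tau\eta$ for $i\le n$, and by (19)
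$$\psi(t_*+n\tau)-\psi_+\ge\varepsilon\big(\tfrac12\eta\tau^2n(n-1)-C'n\big).$$
This is positive for a large fixed $n$. In both cases the solution passes beyond $\psi_+$ in a bounded time, without reaching $\psi_-$. The same argument applies at $\psi_-$.

Take a path of initial data on $\mathcal T$ along which $\psi(0)$ runs over $[\psi_-,\psi_+]$. Let $E_+$ consist of the data for which $\psi$ exceeds $\psi_+$ before the time $T_0/\varepsilon$, having stayed strictly above $\psi_-$. Define $E_-$ symmetrically. These sets are open and disjoint, and each contains one end of the path. Hence some datum belongs to neither.

By the preceding argument, this solution has $\psi_-<\psi<\psi_+$ for $T\le T_0/2$. From (19),
$$\psi(t+\sigma)-\psi(t)=\sigma\delta(t)+O(\varepsilon\sigma+\varepsilon\sigma^2).$$
The choice $\sigma=\varepsilon^{-1/2}$ gives
$$|\delta|\le C\sqrt\varepsilon\qquad\text{for }T\le T_0/4. \tag{21}$$

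*Comparison with (5).* On three-gap potentials, $\delta$ is a smooth function $\delta^\sharp$ of the seven edges. Near $\mathcal T$, both $\delta$ and these edges are analytic and even in $z_\perp$. So (18) and (21) give
$$\delta^\sharp(\lambda^\varepsilon(T))=O(\sqrt\varepsilon+T^2).$$
On the other hand, $g/\langle g\rangle$ at $\lambda_i$ is the squared normalized eigenfunction. The $X$-independent system (5) is therefore the torus average of the exact equations for the edges, and
$$\delta^\sharp(\lambda^W(T))=\langle\Phi\rangle T+O(T^2).$$
Since $\langle\Phi\rangle\ne0$, the theorem follows for small $T_1$. ∎

## 4. Conclusion

For local polynomial perturbations of KdV, the Whitham source terms are independent of the phases in every genus precisely for the Gelfand–Dickey perturbations, up to terms which do not contribute. The equations then reduce to (14), and for periodic finite-gap waves they hold with no exceptional data under the sign condition of Theorem 3. Viscosity lies outside this class. It can lock three phases for a time of order $1/\varepsilon$, after which the predicted spectrum is wrong by a finite amount.

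The data in Theorem 4 are specially chosen, so it does not conflict with averaging for typical data. For spatially modulated waves, Theorem 1 assumes uniform bounds, and its part (iii) assumes the local finite-gap form. We have not treated the other equations covered by [4].

## Appendix A. Derivation of Theorem 2

Sufficiency follows from (11). To prove necessity, give $\partial_x^lu$ the weight $l+2$, so that $g_n$ has weight $2n$. By the scaling symmetry of KdV, we may treat each weight separately. We write $F\equiv F'$ if $F-F'=\partial_xY_1+\partial_tY_2$, where $Y_1,Y_2$ are differential polynomials and $\partial_t$ is the KdV derivative. Equivalent polynomials have the same means (7).

**The number of phase-free polynomials.** Let $F$ be phase-free, and let $d$ be its lowest degree in $u$. Represent the terms of degree $d$ by their symmetric symbol $\hat F(\xi_1,\dots,\xi_d)$, with $\partial_x^l\leftrightarrow\xi^l$. At the lowest degree, $\partial_x$ and $\partial_t$ multiply the symbol by $p_1=\sum\xi_i$ and by $-p_3=-\sum\xi_i^3$. So if $\hat F$ lies in the ideal $(p_1,p_3)$, then $F$ is equivalent to a polynomial whose lowest degree exceeds $d$.

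We claim that this always happens for $d\ge5$. Take real $k_i\ne0$ with distinct squares and $\sum k_i=\sum k_i^3=0$. Consider the torus with $\lambda_0=0$ and gaps $[s_i-a,s_i+a]$, where $s_i$ is near $k_i^2/4$. By the trace formula and the Dubrovin equations,
$$u=2a\sum_i\cos\theta_i+O(a^2),\qquad U_{0,i}=2s_i^{1/2}+O(a),\qquad4U_{1,i}=8s_i^{3/2}+O(a),$$
with smooth dependence on $s$ and $a$.

Put $m_i=\operatorname{sign}k_i$. The map $k\mapsto(\sum k_i,\sum k_i^3)$ has rank two at our point. So we can adjust the $s_i$ by $O(a)$ to make $m$ exactly resonant. Then
$$0=F_m=d!\,a^d\hat F(ik)+O(a^{d+1}),$$
and hence $\hat F(ik)=0$.

On the hyperplane $p_1=0$, the cubic $p_3$ is singular only where all $\xi_i^2$ are equal. This is a finite set in $\mathbb P^{d-2}$, with $d-2\ge3$, so the cubic is irreducible. It has smooth real points, so the points $k$ just used are Zariski dense in it. Thus $\hat F\in(p_1,p_3)$, as claimed.

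The degree is at most half the weight, so the process of raising it terminates. The dimension of the space of phase-free classes is therefore bounded by the count of symmetric polynomials modulo $(p_1,p_3)$ for $d\le4$. In terms of elementary symmetric functions, these quotients are $\mathbb R$ for $d=0,1$, $\mathbb R[e_2]$ for $d=2,3$, and $\mathbb R[e_2,e_4]$ for $d=4$.

It follows that every phase-free polynomial of odd weight is $\equiv0$. In weight $2s$ with $s\ge3$, the dimension is at most $\lfloor s/2\rfloor+1$.

**A basis.** For $F$ without constant term, let $f_F(\kappa)=\int F\,dx$ on the soliton with eigenvalue $z=-\kappa^2$. On the two-soliton solution with $\kappa_1>\kappa_2$, define
$$E_F=\int\Big(\int F\,dx-f_F(\kappa_1)-f_F(\kappa_2)\Big)dt .$$
Both $f_F$ and $E_F$ vanish when $F\equiv0$. On these solutions
$$g_n=-2\sum_i\kappa_i\chi_i^2z_i^{\,n-1}\qquad(n\ge1), \tag{A.1}$$
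where $\chi_i$ are the normalized bound states.

The collision shifts the two solitons by $\ell/\kappa_1$ and $-\ell/\kappa_2$, where $\ell=\log\frac{\kappa_1+\kappa_2}{\kappa_1-\kappa_2}$. For $a,b\ge1$, the conservation laws give
$$\int j_a\,dx=\frac d{dt}\int xg_a\,dx,\qquad\int M_{ab}\,dx=\frac d{dt}\iint_{y<x}g_a(y)g_b(x)\,dy\,dx .$$
Evaluating the integrals on the right as $t\to\pm\infty$, we obtain the following table.

| $F$ | $f_F$ | $E_F$ |
|---|---|---|
| $g_a$ | $-2\kappa z^{a-1}$ | $0$ |
| $j_a$ | $8\kappa z^{a}$ | $-2\ell\,(z_1^{a-1}-z_2^{a-1})$ |
| $M_{ab}$ | $0$ | $4\kappa_1\kappa_2\,(z_1^{b-1}z_2^{a-1}-z_1^{a-1}z_2^{b-1})$ |

Since $\ell$ is not rational, for $s\ge3$ the polynomials
$$g_s,\qquad j_{s-1},\qquad M_{ab}\quad(1\le a<b,\ a+b=s-1)$$
are independent modulo $\equiv$. They are phase-free and there are $\lfloor s/2\rfloor+1$ of them. So they form a basis of the phase-free classes of weight $2s$.

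**The perturbation.** Let $R$ be resonance-free. If its weight is odd, then all $Rg_n\equiv0$ and we take $R_0=R$. In weights 0 and 2, $R$ is a multiple of $g_0$ or $g_1$. Let the weight be $2k$ with $k\ge2$.

For $n\ge1$ we expand $Rg_n$ in the basis, with coefficient $\alpha_n$ at $g_{k+n}$ and $\beta_n$ at $j_{k+n-1}$. Then
$$E_{Rg_n}=-2\beta_n\ell\,(z_1^{k+n-2}-z_2^{k+n-2})+4\kappa_1\kappa_2\,\Gamma_n(z_1,z_2).$$
Here $\Gamma_n$ is an antisymmetric homogeneous polynomial of degree $k+n-3$, which determines the remaining coefficients.

By (A.1), $f_{Rg_n}=z^{n-1}f_{Rg_1}$, so $\alpha_n-4\beta_n$ does not depend on $n$. Again by (A.1), the sequence $E_{Rg_n}$ satisfies
$$y_{n+2}-(z_1+z_2)y_{n+1}+z_1z_2y_n=0 .$$
Its logarithmic and polynomial parts satisfy this recurrence separately. Setting $z_2=0$ in the coefficient of $\ell$ shows that $\beta_n$, and hence $\alpha_n$, is constant for $n\ge2$. Solving the recurrence for $\Gamma_n$ gives
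$$\Gamma_n=z_1^{n-1}Q(z_1,z_2)-z_2^{n-1}Q(z_2,z_1),\qquad Q=\frac{\Gamma_2-z_2\Gamma_1}{z_1-z_2}.$$
By antisymmetry $Q$ is a polynomial, and we write $Q=\sum_{a=1}^{k-1}c_az_1^{k-1-a}z_2^{a-1}$.

Since $M_{-1,b}=12g_b$ and $M_{0,b}=j_b$, we have shown that
$$Rg_n\equiv\sum_{a=-1}^{k-1}c_aM_{a,\,k+n-1-a}\qquad(n\ge2), \tag{A.2}$$
with $c_a$ independent of $n$. By (11), subtracting $12c_{-1}g_k$ from $R$ gives a resonance-free $R_0$ which satisfies (A.2) with $c_{-1}=0$.

Now average over a torus of genus $N\ge1$. By (10) and (A.2), the difference
$$\langle R_0\tilde g\rangle-\sum_{a=0}^{k-1}c_a\lambda^{k-1-a}\big(\langle g_a\rangle\langle\tilde j\rangle-\langle j_a\rangle\langle\tilde g\rangle\big) \tag{A.3}$$
is a Laurent polynomial in $\lambda$. By (4), it is also a polynomial times the irrational function $\sqrt{\lambda/P}$. Hence it vanishes.

Suppose that some $c_a\ne0$, and let $a$ be the least such index. The sum in (A.3) then has the leading term $-12c_a\langle g_a\rangle\lambda^{k-a}$, with $k-a\ge1$. But $\langle R_0\tilde g\rangle$ is bounded at infinity, so $\langle g_a\rangle=0$ on every torus. This is false for a small cnoidal wave on a nonzero background, because $\tilde g=(1+u/\lambda)^{-1/2}$ for constant $u$.

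Thus all $c_a$ vanish, and $\langle R_0g\rangle=0$. The case $N=0$ follows by continuity. Since $R_0$ is resonance-free, its space-time means equal these averages, and the theorem is proved. ∎

## Appendix B. Uniform bounds

Let $u$ have period 1 and $\|u\|_{L^2}\le\rho$. For $s\ge1$, KdV has an integral $\mathcal J_s=\int\big(\frac12(\partial_x^su)^2+\cdots\big)dx$, whose density has weight $2s+4$ and whose other terms have degree at least three.

Consider a monomial of degree $d\ge2$ with $l$ derivatives in total and weight $l+2d\le2\sigma+4$. After integration by parts, the Gagliardo–Nirenberg inequality bounds its integral by
$$C(\rho)\,(1+\|u\|_{H^\sigma})^{(l+d/2-1)/\sigma}.$$
The exponent is less than 2 unless $d=2$ and $l=2\sigma$. In particular, $\mathcal J_s+C$ is comparable to $1+\|u\|_{H^s}^2$.

Let $R=u_{xx}$, with $K=2$, or let $R$ be as in Theorem 3 with $K\ge2$. The linear part of $g_K$ is $-\frac12(-\partial_x^2/4)^{K-1}u$. So in both cases $d\mathcal J_s/dT$ is a negative multiple of $\|\partial_x^\sigma u\|^2_{L^2}$, with $\sigma=s+K-1$, plus terms with exponent below 2. Young's inequality gives $d\mathcal J_s/dT\le C$.

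For $K\le1$, the same estimate with $\sigma=s$ gives $d\mathcal J_s/dT\le C(\mathcal J_s+C)$.

All Sobolev norms are therefore bounded on finite intervals of $T$, uniformly in $\varepsilon$. The local smooth solution continues as long as its $L^2$ norm is bounded.
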